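\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\title[Self-interacting networks: rate and vanishing thickness]{Self-interacting networks: optimal mean-field rate and the limit of vanishing thickness}
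\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the model of Catellier, D'Angelo and Ricci for a network of filaments which branch, coalesce and consume a nutrient. For fixed interaction kernels, the mean-field limit is proved with the optimal rate. The kernels may be discontinuous, one velocity moment is enough, and the condition $|\nabla K_C|\lesssim K_C$ is no longer required. We then let the width $\eps$ of the kernels vanish as the number $N$ of initial tips grows. The local limit system is globally well posed in every dimension. For $d\ge2$ it describes the network if and only if $N\eps^{d-1}\to\infty$. At the critical scale an explicit additional death rate appears, and below that scale the network collapses.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A mycelium grows at its tips, and the filaments left behind act on later growth: they produce new tips, absorb the tips which run into them, and deplete the medium. Catellier, D'Angelo and Ricci \cite{CDR} proposed the following model. There are initially $N$ tips. During its life $[T^\alpha,\Theta^\alpha)$, the state $Z^\alpha=(X^\alpha,V^\alpha)\in\R^d\times\R^d$ of tip $\alpha$ solves
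\begin{equation}\label{eq:sde}
\mathrm dX^\alpha_t=V^\alpha_t\dd t,\qquad
\mathrm dV^\alpha_t=-\lambda V^\alpha_t\dd t+\nabla C^N_t(X^\alpha_t)\dd t+\sigma\dd B^\alpha_t .
\end{equation}
The tips and the network are described by the measures
\[
S^N_t=\frac1N\sum_\alpha\ind_{[T^\alpha,\Theta^\alpha)}(t)\,\delta_{Z^\alpha_t},\qquad
\rho^N_t(\mathrm dx)=\int_0^t\!\int_{\R^d}|v|\,S^N_s(\mathrm dx,\mathrm dv)\dd s .
\]
Thus $N\rho^N_t$ is arc length on the network. The nutrient solves
\begin{equation}\label{eq:CN}
\partial_tC^N=\tfrac{\sigma_C^2}2\Delta C^N-(K_C*\rho^N)C^N .
\end{equation}
New tips appear at existing tips and along the network, with velocity law $G$. A tip at $x$ dies by coalescence at rate $K*\rho^N_t(x)$. The kernels $K$ and $K_C$ represent the thickness of the filaments.

The main theorem of \cite{CDR} states that $(S^N,\rho^N,C^N)$ converges to the solution of a nonlocal kinetic system. It gives no rate. It requires fixed smooth kernels, Sobolev data, velocity moments of order greater than one, and the condition $|\nabla K_C|\lesssim K_C$, which excludes compactly supported and Gaussian kernels. Our first result improves it as follows.

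\begin{theorem*}[Theorem \ref{th:rate}]
Suppose that the velocities have a finite first moment, $K$ is bounded and is bounded away from zero near the origin, and $K_C$ has an integrable envelope. Then the mean-field limit holds with an explicit optimal rate. The error is $O(N^{-1/2})$ if the velocities have a second moment.
\end{theorem*}

The same rate holds under the assumptions of \cite{CDR}. Since filaments are much thinner than the colony, one would also like to remove the kernels from the limit equation. Replace them by kernels of width $\eps=\eps_N\to0$, and put $\theta_N=1/(N\eps^{d-1})$.

\begin{theorem*}[Theorems \ref{th:global} and \ref{th:thin}]
Let $d\ge2$, and let the data be bounded with exponential decay in velocity. If $\theta_N\to\theta<\infty$, the system converges on every bounded time interval to the unique global solution of
\begin{equation}\label{eq:local}
\left\{\begin{aligned}
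&\partial_tu+v\cdot\nabla_xu-\lambda\dv_v(vu)=\tfrac{\sigma^2}2\Delta_vu-\nabla C\cdot\nabla_vu+G(\bar u+\rho)-(\rho+\theta\kappa)u,\\
&\bar u=\textstyle\int u\dd v,\qquad\partial_t\rho=\int|v|u\dd v,\qquad\partial_tC=\tfrac{\sigma_C^2}2\Delta C-\rho C,
\end{aligned}\right.
\end{equation}
where $\kappa(v)=\int_0^\infty K(rv/|v|)\dd r$. If $\theta_N\to\infty$, the mass of $\rho^N_T$ tends to zero.
\end{theorem*}

The term $\theta\kappa$ is the rate at which a tip is absorbed by the piece of its own filament immediately behind it.

Apart from \cite{CDR}, the closest work is that of Capasso and Flandoli \cite{CF}. They prove a qualitative limit for an angiogenesis model with fixed smooth kernels and with saturation in the force and in the coalescence rate. Local equations for such models were derived formally in \cite{BCAC}. Carpio and Duro \cite{CD} solve a related local system, without branching along the network, for $d=2,3$. Their solutions are global when the flux has a velocity cut-off, and local in time otherwise. A different, planar model with fusion is studied in \cite{BRT}.

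Rates of convergence are known for branching diffusions which interact through their current state \cite{FM,CRT}. Without branching, see \cite{JW,HZZ} for kinetic systems with rough kernels and \cite{LM} for systems with memory. Shrinking kernels go back to Oelschl\"ager \cite{Oe}. The use of a mild formulation for proliferating particles, which we follow, appears in \cite{FLO}; see also \cite{CaRT}. To our knowledge, neither a rate nor a vanishing-thickness limit was known for the present model.

\subsection{Difficulties}
The first difficulty is a feedback loop. A long network creates steep nutrient gradients, these accelerate the tips, and fast tips lengthen the network. The condition on $K_C$ in \cite{CDR} cuts this loop. We use coalescence instead. The first velocity moment is lost at rate at least $\la\partial_t\rho,K*\rho\ra$. The time integral of this quantity controls a squared $L^2$ norm of the mollified network, and it absorbs the effect of the force, uniformly in the thickness (Lemma \ref{lem:diss}).

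For \eqref{eq:local} we need an $L^\infty$ bound on $\nabla C$. Localizing the same dissipation shows that the average of $\rho$ on a ball of radius $r$ is at most about $\Lambda/r$, where $\Lambda$ is the effective maximal speed. This fails to bound $\nabla C$ by $\Lambda$ only by a logarithm, in every dimension, and Osgood's lemma closes the estimate.

The last difficulty is that the rough random field $K*\rho^N$ is evaluated at the particles which create it. Here memory helps. A piece of network laid at time $s$ is frozen afterwards, while the noise keeps spreading the tips. This gives conditional estimates of Krylov type. For thin filaments the recent part of the network must be treated separately, and it produces $\theta\kappa$.

Sections \ref{sec:model} and \ref{sec:results} contain the hypotheses and statements, and Section \ref{sec:apriori} the a priori estimates. The three theorems are proved in Sections \ref{sec:rate}, \ref{sec:global} and \ref{sec:thin}. Standard linear estimates are collected in the appendices.

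We fix an arbitrary horizon $T$. The letter $A$ and the symbol $\lesssim$ refer to constants which may depend on $T$, on the data, and on fixed exponents or test functions, but never on $N$ or $\eps$.

\section{Description of the model and hypotheses}\label{sec:model}

Let $\lambda\ge0$ and $\sigma,\sigma_C>0$. The $N$ ancestors are independent with law $u_0$, the $B^\alpha$ are independent Brownian motions, and $C^N_0=C_0$. Each tip belongs to the \emph{family} of one ancestor. Let $\mu^i_t$ be the counting measure of the living tips of family $i$, and $\ell^i_t$ the arc length measure of its filaments, so that
\[
S^N=\frac1N\sum_{i=1}^N\mu^i,\qquad\rho^N=\frac1N\sum_{i=1}^N\ell^i .
\]
We write
\[
b^N=\nabla C^N,\qquad k^N=K*\rho^N,\qquad c^N=K_C*\rho^N .
\]
Equations \eqref{eq:sde}--\eqref{eq:CN} are completed by two jump mechanisms.
\begin{itemize}
\item \emph{Branching.} Tips are born in family $i$ with intensity
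$\big[\mu^i_{t-}(\mathrm dx,\R^d)+K*\ell^i_t(x)\dd x\big]G(\mathrm dv)\dd t$.
\item \emph{Coalescence.} A living tip $\alpha$ dies at rate $k^N_t(X^\alpha_t)$.
\end{itemize}
Jumps are never simultaneous, and $(\cF_t)$ denotes the filtration of the system. This is the model of \cite{CDR}, where $\rho^N$ is denoted by $\delta_{\X^N}$.

Until the total length or the number of births reaches a given level, the force and the jump rates are bounded non-anticipative functionals of the paths. Girsanov's theorem and thinning therefore define the system, uniquely in law, up to a possible explosion time.

Put $w(v)=(1+|v|^2)^{1/2}$.

\begin{hypothesis}[Fixed kernels]\label{hyp:1}
The probability measures $u_0$ and $G$ integrate $w$, and $C_0\in W^{1,\infty}$. The kernels $K,K_C$ are nonnegative, bounded and Borel, with $\int K=1$ and $K_C\in L^2$. One of the following holds:
\begin{itemize}
\item[(a)] $\inf_{B(0,r_0)}K>0$ for some $r_0\in(0,1)$, and $K_C^\sharp(x):=\sup_{|y|<1}K_C(x+y)$ is integrable;
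\item[(b)] $K_C\in C^1$ and $|\nabla K_C|\lesssim K_C$.
\end{itemize}
\end{hypothesis}

Alternative (b) is included so that all the data of \cite{CDR} are covered.

\begin{hypothesis}[Vanishing thickness]\label{hyp:2}
Hypothesis \ref{hyp:1} holds with (a). The kernel $K$ is continuous almost everywhere and supported in a ball $B(0,r_K)$, and $\int K_C=1$. For some $a>0$, with $\cE(v)=e^{aw(v)}$, the measures $u_0$ and $G$ have densities such that $\cE u_0$ and $\cE G$ belong to $L^1\cap L^\infty$.
\end{hypothesis}

The \emph{system of thickness $\eps$} is the one with kernels $K_\eps=\eps^{-d}K(\cdot/\eps)$ and $K_{C,\eps}=\eps^{-d}K_C(\cdot/\eps)$.

\section{Limit equations and precise results}\label{sec:results}

\subsection{Notation and function spaces}
The mass of a positive measure is $|\mu|$. The norm $\|\cdot\|_{BL}$ on measures is dual to the norm of bounded Lipschitz functions. We write $\|\cdot\|_p$ for Lebesgue norms and $\|\cdot\|_{\Omega,p}$ for the norm of $L^p(\PP)$. We set
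\[
q=6d,\qquad\check K(x)=K(-x),\qquad\|u\|_\X=\|\cE u\|_1+\|\cE u\|_\infty .
\]
We say that \emph{the system converges to} $(u,\rho,C)$ if, in probability,
\[
\sup_{t\le T}\big(\|S^N_t-u_t\|_{BL}+\|\rho^N_t-\rho_t\|_{BL}+\|C^N_t-C_t\|_{W^{1,\infty}}\big)\to0 .
\]
Let $P_t$ be the semigroup of the \emph{free} Langevin process, with generator $L=v\cdot\nabla_x-\lambda v\cdot\nabla_v+\frac{\sigma^2}2\Delta_v$. Finally, put $\cG f(x)=\int f(x,v)G(\mathrm dv)$ and $j^N_t=\int|v|S^N_t(\cdot,\mathrm dv)$.

\subsection{It\^o formula and limit equations}
Define
\[
\Gamma^N_s(f)=\la S^N_s,\,b^N_s\cdot\nabla_vf+\cG f-k^N_sf\ra+\la k^N_s,\cG f\ra .
\]
For $f\in C^2_b$ and for $f=w$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\la S^N_t,f\ra=\la S^N_0,f\ra+\int_0^t\big(\la S^N_s,Lf\ra+\Gamma^N_s(f)\big)\dd s+M^f_t .
\end{equation}
The local martingale $M^f$ consists of the Brownian integrals and the compensated births and deaths. For Borel $f$ with $|f|\lesssim w$, and $s\le t$, we have similarly
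\begin{equation}\label{eq:mild}
\la S^N_s,P_{t-s}f\ra=\la S^N_0,P_tf\ra+\int_0^s\Gamma^N_r(P_{t-r}f)\dd r+M^{t,f}_s .
\end{equation}
Indeed $P_{t-s}f$ is smooth for $s<t$. As $s\uparrow t$, the convergence $P_{t-s}f(Z_s)\to f(Z_t)$ holds a.s.\ for the free process by martingale convergence, and hence for each tip by Girsanov's theorem. The same argument applies to functions $f$ with values in $L^q(\R^d)$.

Given measures $(u_t)$, put $j_t=\int|v|u_t(\cdot,\mathrm dv)$ and $\rho_t=\int_0^tj_s\dd s$. Both limit systems have the form
\begin{equation}\label{eq:limit}
\begin{gathered}
\la u_t,f\ra=\la u_0,f\ra+\int_0^t\big(\la u_s,Lf\ra+\Gamma_s(f)\big)\dd s,\qquad f\in C_c^\infty(\R^{2d}),\\
\Gamma_s(f)=\la u_s,\,b_s\cdot\nabla_vf+\cG f-(k_s+\theta\kappa)f\ra+\la k_s,\cG f\ra ,
\end{gathered}
\end{equation}
where $b=\nabla C$ and $C=C[c]$ is the bounded solution of $\partial_tC=\frac{\sigma_C^2}2\Delta C-cC$ starting from $C_0$. The \emph{mean-field system} of \cite{CDR} has $k=K*\rho$, $c=K_C*\rho$ and no term $\theta\kappa$. The \emph{local system} \eqref{eq:local} has $k=c=\rho$.

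Under Hypothesis \ref{hyp:2}, $\kappa$ is bounded and positive on $\R^d\setminus\{0\}$. It is continuous almost everywhere, by polar coordinates and dominated convergence.

\subsection{Definition of solutions and main theorems}

\begin{definition}
A solution is a weakly continuous family of finite positive measures satisfying \eqref{eq:limit}. We require $\sup_{t\le T}\la u_t,w\ra<\infty$ for the mean-field system, and $\sup_{t\le T}\|u_t\|_\X<\infty$ for the local system.
\end{definition}

Let $\pi=G+u_0(\R^d,\cdot)$ and
\[
\omega_N=\inf_{R\ge1}\bigg\{\Big(\frac1N\int_{w\le R}w^2\dd\pi\Big)^{1/2}+\int_{w>R}w\dd\pi\bigg\}.
\]
Under Hypothesis \ref{hyp:1}, $\omega_N\to0$. If $\pi$ has a moment of order $p\in(1,2]$, the choice $R=N^{1/p}$ gives $\omega_N\lesssim N^{-(1-1/p)}$.

\begin{theorem}[Optimal rate]\label{th:rate}
Let $d\ge1$ and assume Hypothesis \ref{hyp:1}. The particle system does not explode, and it converges to the unique solution of the mean-field system. Moreover,
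\begin{equation}\label{eq:rate}
\sup_{t\le T}\ \sup_{f\ \mathrm{Borel},\ |f|\le w}\E\big|\la S^N_t-u_t,f\ra\big|+\E\sup_{t\le T}\|C^N_t-C_t\|_{W^{1,\infty}}\lesssim\omega_N .
\end{equation}
If, as in \cite{CDR}, $u_0$ has a density and $G$ is its velocity marginal, then the left side is also $\gtrsim\omega_N$.
\end{theorem}

\begin{theorem}[Global solutions]\label{th:global}
Let $d\ge1$ and $\theta\ge0$, and assume Hypothesis \ref{hyp:2}. For every $T$, the local system has a unique solution $(u^\theta,\rho^\theta,C^\theta)$ on $[0,T]$. The functions $\rho^\theta$ and $\nabla C^\theta$ are bounded there.
\end{theorem}

\begin{theorem}[Vanishing thickness]\label{th:thin}
Let $d\ge2$ and assume Hypothesis \ref{hyp:2}. Consider the system of thickness $\eps_N\to0$, and let $\theta_N=1/(N\eps_N^{d-1})$.
\begin{itemize}
\item[(i)] If $\theta_N\to\theta\in[0,\infty)$, the system converges to $(u^\theta,\rho^\theta,C^\theta)$.
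\item[(ii)] One has $\E|\rho^N_T|\lesssim\eps_N+1/\theta_N$. In particular $|\rho^N_T|\to0$ in mean if $\theta_N\to\infty$.
\end{itemize}
The system converges to $(u^0,\rho^0,C^0)$ if and only if $N\eps_N^{d-1}\to\infty$.
\end{theorem}

\begin{remark}
The lower bound in Theorem \ref{th:rate} is the sampling error at time zero. Thus the dynamics increases that error by at most a constant factor, whatever the velocity law. Theorem \ref{th:thin}(i) is qualitative: we do not obtain a rate for vanishing thickness.
\end{remark}

\section{A priori estimates and well-posedness}\label{sec:apriori}

\begin{lemma}\label{lem:diss}
Assume Hypothesis \ref{hyp:1}. Let $\rho_t=\int_0^tj_s\dd s$ be finite, with $j_s$ positive measures. Put $C=C[K_C*\rho]$ and $\cD_t=\int_0^t\la j_s,K*\rho_s\ra\dd s$. Then
\[
\int_0^t\la j_s,|\nabla C_s|\ra\dd s\le A|\rho_t|+\tfrac12\cD_t .
\]
In case (a), the same $A$ works for every thickness.
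\end{lemma}

\begin{proof}
In case (b), $\nabla C$ is bounded independently of $\rho$, as observed in \cite{CDR}. Indeed the weight $e^{-I}$ in the Feynman--Kac formula satisfies $|\nabla e^{-I}|\lesssim Ie^{-I}\le1$.

In case (a), let $\zeta$ be the uniform probability density on $B(0,r_0/2)$, and let $\psi=\zeta*\zeta$. Then
\begin{equation}\label{eq:psi}
\psi\lesssim K,\qquad K_C\le K_C^\sharp*\psi .
\end{equation}
Since $\psi$ is even,
\[
\cD_t\gtrsim\int_0^t\la j_s,\psi*\rho_s\ra\dd s=\tfrac12\la\rho_t,\psi*\rho_t\ra=\tfrac12\|\zeta*\rho_t\|_2^2 .
\]
By \eqref{eq:grad}, \eqref{eq:H} and Young's inequality, for $r\le1$,
\[
\int_0^t\la j_s,|\nabla C_s|\ra\dd s\lesssim\frac{|\rho_t|}r+\la\zeta*\rho_t,H_r*K_C^\sharp*\zeta*\rho_t\ra\lesssim\frac{|\rho_t|}r+r\|K_C^\sharp\|_1\|\zeta*\rho_t\|_2^2 .
\]
Choose $r$ small. Rescaling all the kernels preserves both \eqref{eq:psi} and $\|K_C^\sharp\|_1$.
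\end{proof}

Let $y_t=\la S^N_t,w\ra$, let $n_t$ be the number of tips born up to time $t$, ancestors included, and let $\cD^N$ be the functional of Lemma \ref{lem:diss} for $\rho^N$.

\begin{lemma}\label{lem:mass}
Under Hypothesis \ref{hyp:1} there is no explosion, and
\begin{gather}
y_t+\tfrac12\cD^N_t\le y_0+M^w_t+A\int_0^ty_s\dd s,\label{eq:lyap}\\
\sup_{t\le T}\E y_t+\E|\rho^N_T|+\E\cD^N_T+\E n_T/N\lesssim1 .\label{eq:mass}
\end{gather}
In case (a) the constants do not depend on the thickness.
\end{lemma}

\begin{proof}
Take $f=w$ in \eqref{eq:ito}, before explosion. We have $Lw\lesssim1$. Births contribute at rate $\la G,w\ra(|S^N_s|+|\rho^N_s|)$, and $|\rho^N_s|\le\int_0^sy_r\dd r$. Since $w\ge|v|$, the death term is at most $-\cD^N_t$. Since $|\nabla w|\le|v|$, Lemma \ref{lem:diss} bounds the force term. This proves \eqref{eq:lyap}.

Localization, Gronwall's lemma and Fatou's lemma give \eqref{eq:mass} up to the explosion time; for the last term, note that $n_t/N$ has intensity $|S^N_t|+|\rho^N_t|$. The length and the number of births thus remain finite, so explosion does not occur.
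\end{proof}

Let $\Pi$ be the projection of $\R^d$ onto a closed ball $\overline B(0,\bar b)$. The \emph{truncated} systems, limiting or microscopic, are obtained by replacing the force $\nabla C$ with $\Pi\nabla C$.

\begin{lemma}\label{lem:wp}
Under Hypothesis \ref{hyp:1}, the mean-field system has a unique solution on $[0,T]$. Under Hypothesis \ref{hyp:2}, the local system, truncated or not, has a unique maximal solution, which continues as long as $\|u_t\|_\X$ stays bounded.
\end{lemma}

\begin{proof}
Testing with the Schwartz functions $P_{t-s}f$ shows that \eqref{eq:limit} is equivalent to
\begin{equation}\label{eq:duhamel}
u_t=P_t^*u_0+\int_0^tP^*_{t-s}\big[-\dv_v(b_su_s)+G(\bar u_s+k_s)-(k_s+\theta\kappa)u_s\big]\dd s .
\end{equation}
Use the norm $\|wu\|_{TV}$ in the first case and $\|u\|_\X$ in the second. By Appendix \ref{app:kernel}, $P^*_t$ and $t^{1/2}P_t^*\dv_v$ are bounded for these norms. By \eqref{eq:stab}, the causal map $u\mapsto(b,k)\in L^\infty\times(L^1\cap L^\infty)$ is Lipschitz on bounded sets, for the supremum norms in time. The contraction principle gives local existence, uniqueness and the continuation criterion.

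For positivity, freeze $b$ and $k$. The resulting linear equation has a unique solution, obtained by iterating the positive birth terms against the Feynman--Kac evolution of the Langevin process with force $b$. Here the birth term $Gk$ is kept as a linear function of $u$. Hence $u\ge0$.

Finally, the solution of the mean-field system satisfies \eqref{eq:lyap} without the martingale, by the same computation. It is therefore global.
\end{proof}

\section{Rate of convergence}\label{sec:rate}

Assume Hypothesis \ref{hyp:1}, and let $u$ solve the mean-field system. Put
\[
\tau=\inf\{t:|\rho^N_t|\ge|\rho_T|+1\}.
\]
Up to time $\tau$, the fields $b^N$ and $k^N$ are bounded by a constant. Call a Borel map $F:\R^{2d}\to L^q(\R^d)$ \emph{admissible} if $\|F(x,v)\|_q\le w(v)$, and define
\[
D(t)=\sup_{s\le t}\ \sup_{F\text{ admissible}}\E\big[\ind_{s<\tau}\|\la S^N_s-u_s,F\ra\|_q\big].
\]
This is finite by \eqref{eq:mass}, and it controls scalar test functions as well. Put
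\[
\Delta_s=|\la S^N_s-u_s,w\ra|,\qquad g_s=K*(j^N_s-j_s).
\]
Taking $F(x,v)$ proportional to $|v|K(\cdot-x)$ and to $|v|K_C(\cdot-x)$, we get
\begin{equation}\label{eq:g}
\E\big[\ind_{s<\tau}\big(\Delta_s+\|g_s\|_q+\|K_C*(j^N_s-j_s)\|_q\big)\big]\lesssim D(s).
\end{equation}
By \eqref{eq:stab} it follows that
\begin{equation}\label{eq:Cerr}
\E\sup_{s\le t\wedge\tau}\|C^N_s-C_s\|_{W^{1,\infty}}\lesssim D(t).
\end{equation}

\begin{lemma}\label{lem:noise}
Uniformly in $t\le T$ and in admissible $F$,
\[
\E\|\la S^N_0-u_0,P_tF\ra\|_q+\E\sup_{s\le t\wedge\tau}\|M^{t,F}_s\|_q\lesssim\omega_N .
\]
Also $\E\sup_{s\le T\wedge\tau}|M^f_s|\lesssim\omega_N$ for $f=w$ and for $f\in C_b^2$.
\end{lemma}

\begin{proof}
Let $v_\alpha$ be the initial velocity of tip $\alpha$. The compensation formula and \eqref{eq:mass} give $\E\sum_\alpha h(v_\alpha)\lesssim N\la\pi,h\ra$ for $h\ge0$; this is the Wald-type argument of \cite{CF}. Suppose that $\eta_\alpha\ge0$ and $\E[\eta_\alpha^2\mid\cF_{T^\alpha}]\lesssim w(v_\alpha)^2$. Then
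\[
\E\Big(\sum_\alpha\eta_\alpha^2\Big)^{1/2}\le\Big(\E\sum_\alpha\eta_\alpha^2\ind_{w(v_\alpha)\le R}\Big)^{1/2}+\E\sum_\alpha\eta_\alpha\ind_{w(v_\alpha)>R}
\]
for every $R$, and so
\begin{equation}\label{eq:square}
\frac1N\E\Big(\sum_\alpha\eta_\alpha^2\Big)^{1/2}\lesssim\omega_N .
\end{equation}

Stop everything at $t\wedge\tau$, and write $F_s=P_{t-s}F$. By Appendix \ref{app:kernel},
\begin{equation}\label{eq:Fs}
\|F_s(z)\|_q+(t-s)^{1/2}\|\nabla_vF_s(z)\|_q\lesssim w(v).
\end{equation}
Let $w_\alpha^*$ be the supremum of $w(V^\alpha)$ over the stopped life of $\alpha$. The force is bounded, so $\E[(w^*_\alpha)^2\mid\cF_{T^\alpha}]\lesssim w(v_\alpha)^2$. During this life, the Brownian integral of tip $\alpha$ equals
\[
m^\alpha_s=F_s(Z^\alpha_s)-F_{T^\alpha}(Z^\alpha_{T^\alpha})-\int_{T^\alpha}^s(b^N_r\cdot\nabla_vF_r)(Z^\alpha_r)\dd r .
\]
Hence $\sup_s\|m^\alpha_s\|_q\lesssim w^*_\alpha$. Apply \eqref{eq:bdg} with $p=2$ to $m^\alpha$, multiplied by indicators of events in $\cF_{T^\alpha}$. This shows that $\eta_\alpha=\|[m^\alpha]^{1/2}\|_q+w^*_\alpha$ satisfies the condition for \eqref{eq:square}.

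The birth and the death of $\alpha$ produce jumps of $M^{t,F}$ of norm $\lesssim w^*_\alpha/N$, and distinct $m^\alpha$ have zero covariation. The triangle inequality in $L^{q/2}$ gives
\[
\big\|[M^{t,F}]^{1/2}\big\|_q^2\lesssim N^{-2}\sum_\alpha\eta_\alpha^2 .
\]
Now use \eqref{eq:bdg} with $p=1$, and \eqref{eq:square}.

The initial term is a sum of independent centered variables of norm $\lesssim w(v_\alpha)/N$, so the same two inequalities apply to it. For $M^f$, each Brownian bracket is bounded, and we take $\eta_\alpha=w^*_\alpha$.
\end{proof}

\begin{lemma}\label{lem:fields}
For $t\le T$,
\[
\E\big[\ind_{t<\tau}\la S^N_t,w(|b^N_t-b_t|+|k^N_t-k_t|)\ra\big]\lesssim D(t).
\]
\end{lemma}

\begin{proof}
We have $y_t\le A+\Delta_t$. Thus $y_t\xi\lesssim\xi+\Delta_t$ whenever $0\le\xi\lesssim1$. With $\xi=\|b^N_t-b_t\|_\infty$, this and \eqref{eq:Cerr} bound the force term.

For the other term, write
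\[
|k^N_t-k_t|\le\int_0^t\ind_{\Delta_s\le1}|g_s|\dd s+\xi,\qquad\xi=\int_0^t\ind_{\Delta_s>1}\sup|g_s|\dd s .
\]
Since $\sup|g_s|\lesssim|j^N_s|+|j_s|\lesssim1+\Delta_s$, we have $\xi\lesssim\min(1,\int_0^t\Delta_s\dd s)$ on $\{t<\tau\}$. Hence $\E[\ind_{t<\tau}y_t\xi]\lesssim D(t)$.

Now fix $s<t$ and condition on $\cF_s$, on the event $\{s<\tau,\ \Delta_s\le1\}$. The function $g_s$ is then fixed. As the force and the length are bounded before $\tau$, \eqref{eq:ito} gives $\E[\ind_{r<\tau}y_r\mid\cF_s]\lesssim1$ for $r\ge s$. Apply \eqref{eq:mild} between $s$ and $t\wedge\tau$ with $f=w|g_s|$, and discard the death term. By \eqref{eq:smooth1},
\[
\E\big[\ind_{t<\tau}\la S^N_t,w|g_s|\ra\mid\cF_s\big]\lesssim\|g_s\|_q\Big((t-s)^{-1/4}+\int_s^t(t-r)^{-3/4}\dd r\Big).
\]
Take expectations, use \eqref{eq:g}, and integrate in $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
Non-explosion and well-posedness were proved in Section \ref{sec:apriori}.

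\emph{Gronwall argument.} For $F_s=P_{t-s}F$ we have
\begin{multline*}
\Gamma^N_s(F_s)-\Gamma_s(F_s)=\la S^N_s-u_s,\,b_s\cdot\nabla_vF_s+\cG F_s-k_sF_s\ra+\int_0^s\la S^N_r-u_r,|v|\check K*\cG F_s\ra\dd r\\
+\la S^N_s,(b^N_s-b_s)\cdot\nabla_vF_s-(k^N_s-k_s)F_s\ra .
\end{multline*}
By \eqref{eq:Fs}, the deterministic test functions in the first line become admissible after division by $A(t-s)^{-1/2}$. Lemma \ref{lem:fields} applies to the second line. Subtracting \eqref{eq:duhamel} from \eqref{eq:mild} and using Lemma \ref{lem:noise}, we obtain
\[
D(t)\lesssim\omega_N+\int_0^t(t-s)^{-1/2}D(s)\dd s .
\]
Hence $D(T)\lesssim\omega_N$.

\emph{Removing the stopping time.} Let $H=\{\tau\le T\}$. On $H$ we have $\int_0^\tau\la S^N_s-u_s,|v|\ra\dd s\ge1$, so $\PP(H)\lesssim\omega_N$. Multiply \eqref{eq:lyap} by $\ind_H$. Since $H\in\cF_\tau$, the increments of $M^w$ after $\tau$ do not contribute to the expectation, after localization. Thus
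\[
\E[\ind_Hy_t]\le\E[\ind_Hy_0]+\E\sup_{s\le T\wedge\tau}|M^w_s|+A\int_0^t\E[\ind_Hy_s]\dd s .
\]
As $y_0\le A+\Delta_0$, we get $\E[\ind_Hy_t]\lesssim\omega_N$, and then $\E[\ind_H|\rho^N_T|]\lesssim\omega_N$. By \eqref{eq:grad}, $\|C^N_t\|_{W^{1,\infty}}\lesssim1+|\rho^N_T|$. Together with \eqref{eq:Cerr}, this proves \eqref{eq:rate}.

For $f\in C^2_b$, the same decomposition in \eqref{eq:ito} gives $\E[\ind_{H^c}\sup_{t\le T}|\la S^N_t-u_t,f\ra|]\lesssim\omega_N$. For bounded $f$, integrating \eqref{eq:rate} in time gives $\E\sup_{t\le T}|\la\rho^N_t-\rho_t,f\ra|\lesssim\omega_N$. Using a countable convergence-determining family of test functions, we conclude that the system converges.

\emph{Lower bound.} This is a classical estimate for independent sums. Choose $f$ with $|f|=w$ and $\la u_0,f\ra=0$. Let $w_i=w(V^i_0)$ and $m=\E(\sum_{i\le N}w_i^2)^{1/2}$. The Marcinkiewicz--Zygmund inequality gives $\E|\la S^N_0-u_0,f\ra|\gtrsim m/N$.

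Take $R=4m$. Then $\PP(\max_iw_i>R)\le1/4$, and therefore
\[
m\ge\sum_i\E\big[w_i\ind_{w_i>R}\ind_{\max_{l\ne i}w_l\le R}\big]\ge\tfrac34N\int_{w>R}w\dd G .
\]
The variable $U=\sum_iw_i^2\ind_{w_i\le R}$ has variance at most $R^2\E U$. If $\E U\ge8R^2$, Chebyshev's inequality would give $\PP(U\ge4R^2)\ge1/2$, and then $m\ge R$, which is false. So $\E U\le8R^2$. These two bounds give $\omega_N\lesssim m/N$.
\end{proof}

\section{Global solutions of the local system}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{th:global}]
By Lemma \ref{lem:wp}, it is enough to bound $\|u_t\|_\X$ on any interval of existence contained in $[0,T]$, by a constant independent of that interval. Put
\[
W(t)=e^e+\sup_{s\le t}\la u_s,\cE\ra,\qquad\Lambda(t)=\log W(t).
\]

\emph{Localized dissipation.} Let $r\in(0,1]$, and let $\chi(x)>0$ be bounded and Lipschitz with $|\nabla\chi|\le\chi/r$. Test the equation with $w\chi$, which is allowed by approximation. Write
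\[
Y(t)=\la u_t,w\chi\ra,\qquad J(t)=\int_0^t\la u_s,|v|w\chi\ra\dd s .
\]
The death term is at most $-\int_0^t\int\chi\rho_sj_s=-\frac12\int\chi\rho_t^2$. The transport term is at most $J(t)/r$. Friction, diffusion and births contribute at most $A\int_0^tY$.

By \eqref{eq:grad}, for any $r'\le1$ the force term is at most
\[
\int_0^t\!\int\chi|\nabla C_s|j_s\lesssim\frac1{r'}\int\chi\rho_t+\int\chi\rho_t\,(H_{r'}*\rho_t).
\]
We have $\chi(x)^{1/2}\le e^{|x-x'|/(2r)}\chi(x')^{1/2}$. For $r'\le c_1r$, Young's inequality and \eqref{eq:H} therefore bound the last integral by $Ar'\int\chi\rho_t^2$. Taking for $r'$ a small constant multiple of $r$, we obtain
\begin{equation}\label{eq:locdiss}
Y(t)+\frac14\int\chi\rho_t^2\le Y(0)+\frac{J(t)}r+\frac Ar\int\chi\rho_t+A\int_0^tY .
\end{equation}
For $\chi=1$ and $r=1$ the transport term is absent, and Gronwall's lemma gives
\begin{equation}\label{eq:L1}
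\la u_t,w\ra+\|\rho_t\|_1\lesssim1 .
\end{equation}
In general $\int\chi\rho_t\le J(t)$ and $J$ is nondecreasing, so \eqref{eq:locdiss} yields
\begin{equation}\label{eq:L2}
\int\chi\rho_t^2\lesssim Y(0)+J(t)/r .
\end{equation}

\emph{Averages of $\rho$.} Let $\chi_r$ be the probability density proportional to $e^{-|x|/r}$. Take $\chi=\chi_r(\cdot-x_0)$ and put $m=\int\chi\rho_t$. Then $Y(0)\lesssim1$, because $\cE u_0$ is bounded. Splitting the velocities at $w=R$ gives
\[
J(t)\le Rm+Ar^{-d}e^{-aR/2}W(t).
\]
Choose $R=\frac2a(\Lambda(t)+d\log\frac1r)$. By Jensen's inequality and \eqref{eq:L2}, $m^2\lesssim(1+Rm)/r$. Therefore
\begin{equation}\label{eq:average}
\|\chi_r*\rho_t\|_\infty\lesssim\frac{\Lambda(t)+\log(1/r)}r .
\end{equation}

\emph{Decomposition of the force.} Let $h_s=|\nabla\gamma_s|*\rho_t$, where $\gamma_s$ is the heat kernel, and write $\Lambda=\Lambda(t)$. By \eqref{eq:grad}, $|b_t|\lesssim1+\int_0^\infty e^{-s}h_s\dd s$. The part $s\ge1$ is bounded, by \eqref{eq:L1}. For $s\le1$ we have $|\nabla\gamma_s|\lesssim s^{-1/2}\chi_{\sqrt s}$, so
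\[
\|h_s\|_\infty\lesssim s^{-1}\big(\Lambda+\log\tfrac1s\big),\qquad\|h_s\|_1\lesssim s^{-1/2}.
\]
Interpolation gives $\|h_s\|_q\lesssim\Lambda s^{-1+1/(4q)}$. Cutting the integral at $s=\Lambda^{-4q}$, we find $\beta_t\ge0$ such that
\begin{equation}\label{eq:split}
|b_t(x)|\le A\Lambda(t)\log\Lambda(t)+\beta_t(x),\qquad\|\beta_t\|_q\lesssim1 .
\end{equation}

\emph{The exponential moment.} Put $I(t)=\la u_t,|b_t|\cE\ra$ and $\Phi=W\Lambda\log\Lambda$. Test \eqref{eq:duhamel} with $\beta_t\cE$ and discard the deaths. By \eqref{eq:smooth1}, \eqref{eq:L1} and \eqref{eq:split},
\[
I(t)\lesssim\Phi(t)+\la u_t,\beta_t\cE\ra\lesssim\Phi(t)+t^{-1/4}+\int_0^t(t-s)^{-3/4}I(s)\dd s .
\]
Since $\Phi$ is nondecreasing, \eqref{eq:gronwall} gives $I(t)\lesssim\Phi(t)+t^{-1/4}$.

Next test \eqref{eq:duhamel} with $\cE$. This function depends only on $v$ and $|\nabla\cE|\le a\cE$, so $P_s\cE+|\nabla_vP_s\cE|\lesssim\cE$. Hence
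\[
W(t)\lesssim1+\int_0^tI(s)\dd s\lesssim1+\int_0^t(W\log W\log\log W)(s)\dd s .
\]
As $\int^\infty\mathrm dx/(x\log x\log\log x)=\infty$, Osgood's lemma gives $W\lesssim1$.

\emph{The uniform bound.} Now \eqref{eq:split} reads $|b_t|\le A+\beta_t$. Let $U(t)=\sup_{s\le t}\|\cE u_s\|_\infty$, which controls $\|\bar u_t\|_\infty$ and $\|\rho_t\|_\infty$. By \eqref{eq:duhamel} without the death term, and by \eqref{eq:smooth2},
\[
U(t)\lesssim1+\int_0^t(t-s)^{-3/4}U(s)\dd s .
\]
Thus $U\lesssim1$. This bounds $\|u_t\|_\X$ and $\rho$, and \eqref{eq:grad} bounds $\nabla C$.
\end{proof}

\section{The limit of vanishing thickness}\label{sec:thin}

We assume Hypothesis \ref{hyp:2} and $d\ge2$, and write $\eps=\eps_N\le1$.

\subsection{Collapse below the critical scale}

\begin{proof}[Proof of Theorem \ref{th:thin}(ii)]
Once a tip has covered a length $r_0\eps$, the last portion of that length of its filament lies within distance $r_0\eps$ of it. From then on,
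\[
k^N_t(X^\alpha_t)\gtrsim N^{-1}\eps^{-d}\eps=\theta_N .
\]
Let $l_\alpha$ be the length of filament $\alpha$ at time $T$. Then $\cD^N_T\gtrsim\theta_NN^{-1}\sum_\alpha(l_\alpha-r_0\eps)_+$, and so
\[
|\rho^N_T|\lesssim\eps\,n_T/N+\cD^N_T/\theta_N .
\]
We conclude with \eqref{eq:mass}.
\end{proof}

\subsection{Estimates on families}
From now on $\theta_N\to\theta<\infty$. We work with the particle system truncated at
\[
\bar b=1+\sup_{t\le T}\|\nabla C^\theta_t\|_\infty ,
\]
which is finite by Theorem \ref{th:global}. The truncation is removed at the end.

Extend the path of each tip, after its death or after time $T$, by the free dynamics. Fix a family and number its tips in order of birth. Let $\nu$ be the number born by time $T$. Let $w^*$ be the largest value of $w(V)$ over these tips and over the ages in $[0,T]$. A subscript $i$ will specify the family when needed.

We use partial Girsanov transforms, in the spirit of \cite{JTT}. Take a stopping time $\varsigma$ and one or two tips born by then. There is a probability $\tilde\PP$, equal to $\PP$ on $\cF_\varsigma$, under which these tips move after $\varsigma$ as free processes with independent noises. Since the force is bounded by $\bar b$,
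\begin{equation}\label{eq:girsanov}
\tilde\E\big[(\mathrm d\PP/\mathrm d\tilde\PP)^p\mid\cF_\varsigma\big]\le A_p\qquad\text{for every }1\le p<\infty .
\end{equation}

\begin{lemma}\label{lem:family}
All moments of $\nu$ and $w^*$ are bounded uniformly in $N$. Let $1\le p<p'$, let $\xi_n$ be a functional of the path of the $n$-th tip, and let $\tilde\PP_n$ make this tip free from its birth. Then
\begin{equation}\label{eq:transfer}
\Big\|\sum_{n\le\nu}\xi_n\Big\|_{\Omega,p}\lesssim\sup_n\big(\tilde\E_n[|\xi_n|^{p'}\ind_{n\le\nu}]\big)^{1/p'} .
\end{equation}
The same holds for sums over pairs $m<n\le\nu$, both tips being made free from the birth of $n$.
\end{lemma}

\begin{proof}
Let $Y_t\ge1$ be the sum of $\la\mu^i_t,w\ra$, of $|\ell^i_t|$, and of the number of tips of the family born by time $t$. Its drift, the density of its continuous bracket and its birth rate are at most $AY_t$. A birth adds $1+w(v)$ with $v\sim G$, and a death decreases $Y$. By It\^o's formula the drift of $Y^p$ is at most $A_pY^p$ for $p\ge2$. This bounds the moments of $\nu$.

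For $p<p''<p'$, the left side of \eqref{eq:transfer} is at most
\[
\sum_n\PP(\nu\ge n)^{1/p-1/p''}\|\xi_n\ind_{n\le\nu}\|_{\Omega,p''} .
\]
The probabilities decay faster than any power of $n$. H\"older's inequality and \eqref{eq:girsanov} now give \eqref{eq:transfer}, and also its version for pairs. Taking $\xi_n=\sup w(V^n)$ bounds the moments of $w^*$.
\end{proof}

\begin{lemma}\label{lem:occ}
Parametrize the paths by age, and let
\[
O_r=\sum_{n\le\nu}\sup_{y\in\R^d}\int_0^T\ind_{B(y,r)}(X^n_s)\dd s .
\]
Then $\|O_r\|_{\Omega,p}\lesssim r^{3/5}$ for every $p<\infty$.
\end{lemma}

\begin{proof}
We may assume $r\le1$. By \eqref{eq:transfer}, it suffices to consider one free path starting at $x=0$, whose maximal speed $V^*$ has all moments. From any starting point,
\[
\int_0^TP_s\ind_{B(y,2r)}\dd s\lesssim\int_0^\infty\min(1,r^ds^{-3d/2})\dd s\lesssim r^{2/3}.
\]
By the Markov property, as in Khasminskii's lemma, the time $o(y)$ spent in $B(y,2r)$ satisfies $\E o(y)^p\le p!\,(Ar^{2/3})^p$ for integers $p$. Let $y$ range over the lattice $rd^{-1/2}\mathbb Z^d$. Every ball of radius $r$ lies in some $B(y,2r)$, and
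\[
\E\sup_yo(y)^p\le\sum_y\big(\E o(y)^{2p}\big)^{1/2}\,\PP(TV^*+2\ge|y|)^{1/2}\lesssim r^{2p/3-d}.
\]
Take $p\ge15d$.
\end{proof}

The families are not independent, but their joint intensities are dominated by a product.

\begin{lemma}\label{lem:product}
There are deterministic densities $\tilde u^N_t$, with $\sup_{t\le T}\|\tilde u^N_t\|_\X\lesssim1$, such that for distinct $i_1,\dots,i_p$ and all $t_1,\dots,t_p\le T$,
\[
\E\big[\mu^{i_1}_{t_1}\otimes\dots\otimes\mu^{i_p}_{t_p}\big]\le\tilde u^N_{t_1}\otimes\dots\otimes\tilde u^N_{t_p}.
\]
\end{lemma}

\begin{proof}
For $0\le f\lesssim w$, write $f_s=P_{t-s}f$ and define
\begin{multline*}
\xi^i(t,f)=\la\mu^i_t,f\ra+\sum_{\alpha\text{ in family }i,\ \Theta^\alpha\le t}f_{\Theta^\alpha}(Z^\alpha_{\Theta^\alpha})\\
-\int_0^t\big(\la\mu^i_s,\Pi\nabla C^N_s\cdot\nabla_vf_s+\cG f_s\ra+\la\ell^i_s,\check K_\eps*\cG f_s\ra\big)\dd s .
\end{multline*}
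As in \eqref{eq:mild}, this is the terminal value of a local martingale which starts at $P_tf(Z^i_0)$ and consists of the Brownian integrals and compensated births of family $i$. The same expression at intermediate times bounds it by $A\nu_iw^*_i\sup(f/w)$, which has all moments. For distinct families these martingales have independent initial values, zero covariations and no common jumps. Their product is therefore a martingale, and
\begin{equation}\label{eq:prod}
\E\prod_l\xi^{i_l}(t_l,f_l)=\prod_l\la u_0,P_{t_l}f_l\ra .
\end{equation}

With $\tilde P$ as in Appendix \ref{app:kernel}, introduce the positive operators
\[
\cA_sf=\bar b\,s^{-1/2}\tilde P_sf+\cG P_sf+|v|\int_0^s\check K_\eps*\cG P_rf\dd r .
\]
The definition of $\xi^i$ gives, pathwise,
\[
\la\mu^i_t,f\ra\le\xi^i(t,f)+\int_0^t\la\mu^i_s,\cA_{t-s}f\ra\dd s .
\]
The norm of $\cA_s$ on functions bounded by multiples of $w$, and that of $\cA_s^*$ on $\X$, are $\lesssim s^{-1/2}$. Hence the series of time convolutions $\mathcal R=\sum_{n\ge1}\cA^{*n}$ converges, with the same bounds. Iterating, we get
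\[
0\le\la\mu^i_t,f\ra\le\xi^i(t,f)+\int_0^t\xi^i(s,\mathcal R_{t-s}f)\dd s .
\]
Multiply these inequalities and use \eqref{eq:prod}. This proves the claim on product sets, hence on all Borel sets, with $\tilde u^N_t=P^*_tu_0+\int_0^t\mathcal R^*_{t-s}P^*_su_0\dd s$.
\end{proof}

For a function $k\ge0$ on $\R^d$, define the Morrey norm
\[
\|k\|_*=\sup_{y\in\R^d,\ r\le1}r^{1/2-d}\int_{B(y,r)}k .
\]
The integral of $k$ against any Gaussian density of width $r\lesssim1$ is $\lesssim r^{-1/2}\|k\|_*$.

\begin{lemma}\label{lem:morrey}
The variables $\mathcal M_N=\|k^N_T\|_*+\|c^N_T\|_*$ are bounded in $L^2(\PP)$.
\end{lemma}

\begin{proof}
Fix $r\in[\eps,1]$ and $p=20d$. For $y\in rd^{-1/2}\mathbb Z^d$, put $Y_i(y)=\ell^i_T(B(y,2r))$. For nonnegative numbers, choosing the indices one after another shows that
\[
\sum_{i_1,\dots,i_p\text{ distinct}}Y_{i_1}\cdots Y_{i_p}\ge\Big(\sum_iY_i-p\max_iY_i\Big)_+^p .
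\]
Consequently
\[
\sup_x\rho^N_T(B(x,r))\le\frac pN\max_{i,y}Y_i(y)+\Big(\sum_yN^{-p}\sum_{\text{distinct}}Y_{i_1}(y)\cdots Y_{i_p}(y)\Big)^{1/p}.
\]
By Lemmas \ref{lem:family} and \ref{lem:occ}, the first term has $L^p(\PP)$ norm $\lesssim N^{-1+1/p}r^{3/5}$. Since $N^{-1}=\theta_N\eps^{d-1}\lesssim r^{d-1}$, this is $\lesssim r^{d-9/20}$.

Let $\tilde\rho=\int_0^T\int|v|\tilde u^N_s\dd v\dd s$, which is bounded in $L^1\cap L^\infty$. By Lemma \ref{lem:product}, the $p$-th moment of the second term is at most $\sum_y\tilde\rho(B(y,2r))^p\lesssim r^{d(p-1)}$. Its $L^p(\PP)$ norm is thus $\lesssim r^{d-1/20}$.

Summing over dyadic radii shows that $\sup_{x,\,\eps\le r\le1}r^{1/2-d}\rho^N_T(B(x,r))$ is bounded in $L^p(\PP)$. Convolution with a probability density preserves this bound for $r\ge\eps$. The bound at $r=\eps$, with the compact support of $K$ and with \eqref{eq:psi}, controls $\eps^{1/2}(\|k^N_T\|_\infty+\|c^N_T\|_\infty)$. This covers $r<\eps$.
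\end{proof}

\subsection{Replacement of the coalescence rate}
Let $h\in(0,T\wedge1)$, $\delta=h^{24}$ and $\underline s=h\lfloor s/h\rfloor$. Let $\varphi_\delta$ be a smooth even mollifier supported in $B(0,\delta)$.

\begin{lemma}\label{lem:replace}
For $f\in C_c^\infty(\R^{2d})$, with a constant independent of $h$,
\[
\limsup_{N\to\infty}\E\sup_{t\le T}\Big|\int_0^t\la S^N_s,f\,(k^N_s-\varphi_\delta*k^N_{\underline s}-\theta\kappa)\ra\dd s\Big|\lesssim h .
\]
\end{lemma}

\begin{proof}
Write $k^N_s=k^N_{\underline s}+\int_{\underline s}^sK_\eps*j^N_r\dd r$. We first compare $k^N_{\underline s}$ with its mollification. We then split the recent part, as seen by a given tip, into the filaments of other families, those of its relatives, and its own.

\emph{The old network.} Fix a block $[lh,(l+1)h)$. Put $k=k^N_{lh}$ and $F=f\,(k-\varphi_\delta*k)$, which are $\cF_{lh}$-measurable. For fixed $z$ and $s$, let $\Psi(x')=\int p_s(z;x',v')f(x',v')\dd v'$. By \eqref{eq:kernel}, $|\Psi|+s^{3/2}|\nabla\Psi|$ is bounded by a constant times a Gaussian density of width comparable to $s^{3/2}$. Since $P_sF(z)=\int k\,(\Psi-\varphi_\delta*\Psi)$,
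\[
|P_sF|\lesssim\|k\|_*\,s^{-3/4}\min(1,\delta s^{-3/2}),\qquad P_s|F|\lesssim\|k\|_*\,s^{-3/4}.
\]
Hence $\phi_s=\int_0^{h-s}P_rF\dd r$ satisfies $|\phi_s|\lesssim\|k\|_*\delta^{1/6}$.

For a free process from any starting point, and $k$ fixed, put $I_t=\int_0^tF(Z_s)\dd s$. By the Markov property, $I_t+\phi_t(Z_t)$ is a martingale on $[0,h]$, and
\[
\E I_h^2=2\E\int_0^hF(Z_s)\phi_s(Z_s)\dd s\lesssim\|k\|_*^2\,\delta^{1/6}.
\]
Doob's inequality gives the same bound for $\E\sup_{t\le h}I_t^2$.

Apply this to tip $\alpha$ from the time $\varsigma=T^\alpha\vee lh$, using \eqref{eq:girsanov}. The life of the tip is an interval, so its contribution to the block has $\cF_\varsigma$-conditional expectation $\lesssim\|k\|_*\delta^{1/12}$, even after taking the supremum in $t$. Summing over tips and blocks gives
\[
\E\sup_{t\le T}\Big|\int_0^t\la S^N_s,f(k^N_{\underline s}-\varphi_\delta*k^N_{\underline s})\ra\dd s\Big|\lesssim h^{-1}\delta^{1/12}\,\E[\nu\mathcal M_N]\lesssim h .
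\]

\emph{Other families.} By Lemma \ref{lem:product} with $p=2$, their recent filaments contribute in expectation at most
\[
\|f\|_\infty\int_0^T\!\int_{\underline s}^s\iint K_\eps(x-x')|v'|\,\tilde u^N_s(z)\tilde u^N_r(z')\dd z\dd z'\dd r\dd s\lesssim h .
\]

\emph{Relatives.} Parametrize the paths by age. Distinct tips of the same family contribute in expectation at most
\[
A\,\frac{\theta_N}\eps\,\E\Big[w^*\sum_{m<n\le\nu}\int_0^T\!\!\int_0^T\ind_{|X^m_s-X^n_r|\le r_K\eps}\dd s\dd r\Big].
\]
The part of the sum with $r\le\eps^{0.45}$ is at most $\nu\eps^{0.45}O_{2r_K\eps}$. By Lemma \ref{lem:occ}, it is $O(\eps^{1.05})$ in every $L^p(\PP)$.

For $r>\eps^{0.45}$, make both tips free from the birth of $n$. The initial velocity of $n$ has the bounded density $G$. It is now independent of the birth position of $n$, of the noise of $n$, and of the whole path of $m$. It enters $X^n_r$ with a coefficient comparable to $r$. So the indicator has expectation $\lesssim(\eps/r)^d\le\eps^{1.1}$, because $d\ge2$. This part of the double integral is at most $T^2$, so its $L^{1.05}(\tilde\PP)$ norm is $\lesssim\eps^{1.04}$. By Lemma \ref{lem:family}, the total contribution of relatives is $O(\eps^{0.04})$.

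\emph{The tip's own filament.} For a path parametrized by age, set
\[
\Upsilon_\eps(s,r)=\ind_{\eps r\le s}\,K\Big(\frac{X_s-X_{s-\eps r}}\eps\Big)|V_{s-\eps r}|,\qquad\Upsilon_0(s,r)=K(rV_s)|V_s| .
\]
Note that $\int_0^\infty\Upsilon_0(s,r)\dd r=\kappa(V_s)$. Let $e(s)$ be the time elapsed in the current block when the tip has age $s$. The recent part of its own filament produces the rate $\theta_N\int_0^{e(s)/\eps}\Upsilon_\eps(s,r)\dd r$. For every $R$, whatever the birth time,
\begin{multline}\label{eq:self}
\int_0^T\Big|\int_0^{e(s)/\eps}\Upsilon_\eps\dd r-\kappa(V_s)\Big|\dd s\\
\le\int_0^T\!\!\int_0^\infty|\Upsilon_\eps-\Upsilon_0|\dd r\dd s+\int_0^T\!\!\int_R^\infty\Upsilon_0\dd r\dd s+\|\kappa\|_\infty\Big(\frac Th+2\Big)R\eps .
\end{multline}
We estimate the right side in $L^{5/4}$ for a free path. It does not depend on the initial position, and the initial velocity has one of two fixed laws.

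For $s,r>0$ the variable $rV_s$ has a density, and $K$ is continuous almost everywhere. Hence $\Upsilon_\eps(s,r)\to\Upsilon_0(s,r)$ almost surely and in $L^{5/4}$. To dominate this convergence, condition on $V_0$. Each coordinate of $V$ is then Gaussian, with covariance $\gtrsim s\wedge s'$ at times $s,s'$. So $X_s-X_{s-\eps r}$ is an isotropic Gaussian vector of variance $\gtrsim(\eps r)^2s$. H\"older's inequality gives
\[
\|\Upsilon_\eps(s,r)\|_{L^{5/4}}\lesssim\tilde\PP\big(|X_s-X_{s-\eps r}|\le r_K\eps\big)^{2/3}\lesssim\min\big(1,(r\sqrt s)^{-4/3}\big).
\]
This is integrable on $(0,T)\times(0,\infty)$. By Minkowski's inequality and dominated convergence, the first term on the right of \eqref{eq:self} tends to zero in $L^{5/4}$. The second is bounded and tends to zero as $R\to\infty$.

By \eqref{eq:transfer}, the expected sum over a family of the left side of \eqref{eq:self} tends to zero. Since $\theta_N\to\theta$, this rate can be replaced by $\theta\kappa$.
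\end{proof}

\subsection{Tightness and passage to the limit}

\begin{proof}[Proof of Theorem \ref{th:thin}(i)]
\emph{Tightness.} The states of the tips of family $i$ stay in the ball of radius $|X^i_0|+A\nu_iw^*_i$. By Lemma \ref{lem:family}, $\sup_t\la S^N_t,w^2\ra$ is bounded in $L^1(\PP)$, and
\[
\lim_{R\to\infty}\sup_N\E\sup_{t\le T}S^N_t(\{|z|>R\})=0 .
\]
This gives compact containment.

Let $f\in C_c^\infty$. In \eqref{eq:ito} we have $\E[M^f]_T\lesssim1/N$. Use Lemma \ref{lem:replace} for the death term. Up to an error whose supremum has asymptotic expectation $\lesssim h$, the process $\la S^N_t,f\ra$ is then Lipschitz in $t$, with constant at most $A_h(1+N^{-1}\sum_i\nu_iw^*_i)^2$. Since $h$ is arbitrary, these real processes are tight with continuous limits. By Jakubowski's criterion \cite{Ja}, so is $S^N$ in the Skorokhod space of finite measures.

Along a subsequence, Skorokhod's representation lets us assume that $S^N\to u$ almost surely, uniformly in time, and that $\mathcal M_N$ and $\sup_t\la S^N_t,w^2\ra$ are almost surely bounded in $N$. Then $\rho^N$, $k^N$ and $c^N$ converge in $\|\cdot\|_{BL}$, uniformly in time, to the measure $\rho$ associated with $u$.

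\emph{Bounds on the limit.} Let $f\ge0$ be continuous with compact support, and expand $\la S^N_t,f\ra^p$ over families. The terms with a repeated family have total expectation $O(1/N)$. By Lemma \ref{lem:product} and Fatou's lemma,
\[
\|\la u_t,f\ra\|_{\Omega,p}\le A\min(\|f/\cE\|_1,\|f/\cE\|_\infty),
\]
with $A$ independent of $p$ and $f$. Let $p\to\infty$, and use countable dense sets of $f$ and $t$. Almost surely $\sup_t\|u_t\|_\X\lesssim1$. In particular $\rho$ is a bounded function.

\emph{The nutrient.} By \eqref{eq:grad}, $\|C^N_t\|_{W^{1,\infty}}\lesssim1+\mathcal M_N$. Hence $(c^N_s-\rho_s)C^N_s\to0$ in $\|\cdot\|_{BL}$, uniformly in $s$. For each $r>0$ it follows that
\[
\sup_s\big\|\gamma_r*\big((c^N_s-\rho_s)C^N_s\big)\big\|_{W^{1,\infty}}\to0 .
\]
This quantity is also $\lesssim(1+\mathcal M_N)r^{-3/4}$. By \eqref{eq:stab0} and dominated convergence, $C^N\to C[\rho]$ in $W^{1,\infty}$, uniformly in time.

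\emph{Identification.} Fix $h$. In the death term of \eqref{eq:ito}, replace $k^N_s$ by $\varphi_\delta*k^N_{\underline s}+\theta\kappa$. Every term now passes to the limit. For the term with $\kappa$, we use that $u_s$ has a density and that $\kappa$ is bounded and continuous almost everywhere. By Lemma \ref{lem:replace} and Fatou's lemma, $u$ satisfies the truncated local equation, with death rate $\varphi_\delta*\rho_{\underline s}+\theta\kappa$, up to an error of expectation $\lesssim h$.

As $h\to0$, $\varphi_\delta*\rho_{\underline s}\to\rho_s$ in $L^1$. Since $u$ is bounded, it almost surely solves the truncated local system. So does $u^\theta$, by the choice of $\bar b$. Lemma \ref{lem:wp} gives $u=u^\theta$, and the whole truncated sequence converges.

\emph{Removing the truncation.} We have shown that $\sup_{t\le T}\|\nabla C^N_t\|_\infty<\bar b$ with probability tending to one. The truncated and the original systems have the same law until this bound fails. Hence the original system converges as well.
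\end{proof}

It remains to prove the last assertion of Theorem \ref{th:thin}. If $\theta_N\not\to0$, take a subsequence along which $\theta_N\to\theta\in(0,\infty]$. If $\theta<\infty$, then $u^\theta\ne u^0$, because a common solution of the two systems would satisfy $\kappa u=0$. If $\theta=\infty$, then $\rho^N_T\to0$ by (ii), whereas $\rho^0_T\neq0$. In both cases the system does not converge to $(u^0,\rho^0,C^0)$. \qed

\appendix

\section{Toolbox on the Langevin kernel}\label{app:kernel}

Let $\iota_t=\int_0^te^{-\lambda s}\dd s$. The free process started from $z=(x,v)$ is Gaussian, with mean $(x+\iota_tv,e^{-\lambda t}v)$. For $t\le T$ its covariance is comparable to $\operatorname{diag}(t^3I,tI)$; see the hypoelliptic estimates in \cite[Section 6]{CDR}. Differentiating its density $p_t(z;x',v')$ gives
\begin{equation}\label{eq:kernel}
p_t+t^{1/2}|\nabla_vp_t|+t^{3/2}|\nabla_{x'}p_t|\le\tilde p_t:=\frac A{t^{2d}}\exp\Big(-\frac{|x'-x-\iota_tv|^2}{At^3}-\frac{|v'-e^{-\lambda t}v|^2}{At}\Big).
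\end{equation}
Let $\tilde P_t$ be the operator with kernel $\tilde p_t$. For $m\in\{w,\cE\}$, $g=g(x)\ge0$ and $h=h(x,v)\ge0$,
\begin{gather}
\tilde P_tm\lesssim m,\qquad\tilde P_t(mg)\lesssim t^{-1/4}\|g\|_q\,m,\label{eq:smooth1}\\
\|\cE\tilde P^*_th\|_\infty\lesssim\|\cE h\|_\infty,\qquad\|\cE\tilde P_t^*(gh)\|_\infty\lesssim t^{-1/4}\|g\|_q\|\cE h\|_\infty .\label{eq:smooth2}
\end{gather}
Indeed $m(v')\le m(v)\exp(A|v'-e^{-\lambda t}v|)$, and the Gaussian in velocity absorbs the last factor. For the bounds involving $g$, first apply H\"older's inequality in the position variable. This costs $t^{-3d/(2q)}=t^{-1/4}$.

\section{Toolbox on the nutrient equation}

Let $\gamma_t$ be the heat kernel of $\frac{\sigma_C^2}2\Delta$, and put $H_r=\int_0^\infty e^{-s/r^2}|\nabla\gamma_s|\dd s$. By scaling, $H_r(x)=r^{1-d}H_1(x/r)$. For a small enough $c_1\in(0,1)$,
\begin{equation}\label{eq:H}
\int H_r(x)e^{c_1|x|/r}\dd x\lesssim r .
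\end{equation}
Let $c\ge0$ be bounded and nondecreasing in time, and let $C=C[c]$. The maximum principle gives $|C|\le\|C_0\|_\infty$. Add $r^{-2}C$ to both sides of the equation to obtain
\[
C_s=e^{-s/r^2}\gamma_s*C_0+\int_0^se^{-(s-s')/r^2}\gamma_{s-s'}*\big((r^{-2}-c_{s'})C_{s'}\big)\dd s' .
\]
Therefore, pointwise,
\begin{equation}\label{eq:grad}
|\nabla C_s|\lesssim r^{-1}+H_r*c_t,\qquad0<s\le t,\quad0<r\le1 .
\end{equation}

The difference $C[c']-C[c]$ solves the equation with potential $c$, source $-(c'-c)C[c']$ and zero initial value. Duhamel's formula and Gronwall's lemma give, with a constant depending on $\|c\|_\infty$,
\begin{equation}\label{eq:stab0}
\sup_{s\le t}\|C_s[c']-C_s[c]\|_{W^{1,\infty}}\lesssim\int_0^t\sup_{s\le t}\big\|\gamma_r*\big((c'_s-c_s)C_s[c']\big)\big\|_{W^{1,\infty}}\dd r .
\end{equation}
Since $\|\gamma_r*g\|_{W^{1,\infty}}\lesssim r^{-1/2-d/(2p)}\|g\|_p$, for $c'\ge0$ this yields
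\begin{equation}\label{eq:stab}
\sup_{s\le t}\|C_s[c']-C_s[c]\|_{W^{1,\infty}}\lesssim\sup_{s\le t}\|c'_s-c_s\|_p,\qquad p\in\{q,\infty\}.
\end{equation}
For signed potentials the constant also depends on $\|c'\|_\infty$.

\section{Gronwall and martingale inequalities}

We use the singular Gronwall lemma \cite[Lemma 7.1.1]{He}. Let $f,g\ge0$ be integrable on a subinterval $[0,t_0]$ of $[0,T]$, and let $\eta\in[0,1)$. If $f(t)\le g(t)+A\int_0^t(t-s)^{-\eta}f(s)\dd s$ on $[0,t_0]$, then
\begin{equation}\label{eq:gronwall}
f(t)\le g(t)+A'\int_0^t(t-s)^{-\eta}g(s)\dd s,
\end{equation}
where $A'$ depends only on $A$, $\eta$ and $T$.

We also use Yaroslavtsev's Burkholder--Davis--Gundy inequality for UMD Banach function spaces \cite{Ya}, in the case of $L^q(\R^d)$. Let $M$ be a c\`adl\`ag $L^q$-valued local martingale with $M_0=0$. Then $M$ has a version such that $M(x)$ is a real local martingale for almost every $x$. With $[M]_t(x)=[M(x)]_t$, and for $1\le p<\infty$,
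\begin{equation}\label{eq:bdg}
A_{p,q}^{-1}\,\E\big\|[M]_t^{1/2}\big\|_q^p\le\E\sup_{s\le t}\|M_s\|_q^p\le A_{p,q}\,\E\big\|[M]_t^{1/2}\big\|_q^p .
\end{equation}

\begin{thebibliography}{99}
\bibitem{BRT} V. Bansaye, G. Raoul, M. Toma\v sevi\'c, \emph{Growing random planar network with oriented branching and fusion}, arXiv:2604.19184.
\bibitem{BCAC} L. L. Bonilla, V. Capasso, M. Alvaro, M. Carretero, \emph{Hybrid modeling of tumor-induced angiogenesis}, arXiv:1412.7409.
\bibitem{CRT} W. Cao, Z. Ren, X. Tan, \emph{Quantitative weak propagation of chaos for McKean--Vlasov branching diffusion processes}, arXiv:2601.08330.
\bibitem{CF} V. Capasso, F. Flandoli, \emph{On the mean field approximation of a stochastic model of tumor-induced angiogenesis}, arXiv:1708.03830.
\bibitem{CD} A. Carpio, G. Duro, \emph{Well posedness of an integrodifferential kinetic model of Fokker--Planck type for angiogenesis}, arXiv:1612.09073.
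\bibitem{CDR} R. Catellier, Y. D'Angelo, C. Ricci, \emph{A mean-field approach to self-interacting network, convergence and regularity}, arXiv:2007.00353.
\bibitem{CaRT} T. Cavallazzi, A. Richard, M. Toma\v sevi\'c, \emph{Quantitative approximation of a Keller--Segel PDE by a branching moderately interacting particle system and suppression of blow-up}, arXiv:2512.20504.
\bibitem{FLO} F. Flandoli, M. Leimbach, C. Olivera, \emph{Uniform convergence of proliferating particles to the FKPP equation}, J. Math. Anal. Appl. 473 (2019).
\bibitem{FM} J. Fontbona, F. Mu\~noz-Hern\'andez, \emph{Quantitative mean-field limit for interacting branching diffusions}, arXiv:2101.04099.
\bibitem{HZZ} Z. Hao, X. Zhang, X. Zhao, \emph{Quantitative propagation of chaos and fluctuations for kinetic McKean--Vlasov SDEs with singular interaction kernels}, arXiv:2607.13379.
\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
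\bibitem{JW} P.-E. Jabin, Z. Wang, \emph{Mean field limit and propagation of chaos for Vlasov systems with bounded forces}, J. Funct. Anal. 271 (2016).
\bibitem{JTT} J.-F. Jabir, D. Talay, M. Toma\v sevi\'c, \emph{Mean-field limit of a particle approximation of the one-dimensional parabolic-parabolic Keller--Segel model without smoothing}, Electron. Commun. Probab. 23 (2018).
\bibitem{Ja} A. Jakubowski, \emph{On the Skorokhod topology}, Ann. Inst. H. Poincar\'e Probab. Statist. 22 (1986).
\bibitem{LM} A. Le Meur, \emph{Quantitative propagation of chaos for particle systems with memory and their long-time behaviour}, arXiv:2609.10599.
\bibitem{Oe} K. Oelschl\"ager, \emph{On the derivation of reaction-diffusion equations as limit dynamics of systems of moderately interacting stochastic processes}, Probab. Theory Related Fields 82 (1989).
\bibitem{Ya} I. Yaroslavtsev, \emph{Burkholder--Davis--Gundy inequalities in UMD Banach spaces}, Comm. Math. Phys. 379 (2020); arXiv:1807.05573.
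\end{thebibliography}

\end{document}
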